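\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand\rmrk[1]{\medskip\par\noindent\emph{#1.}\ }
\newcommand\CC{\mathbb C}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\HH{\mathfrak H}
\newcommand\PR{\mathbb P^1_{\RR}}
\newcommand\tG{\widetilde G}
\newcommand\tGm{\widetilde\Gamma}
\newcommand\Gf{\varGamma}
\newcommand\A{\mathcal A}
\newcommand\FE{\mathrm{FE}}
\newcommand\Pm{\mathcal P}
\newcommand\Qm{\mathcal Q}
\newcommand\Tm{\mathcal T}
\newcommand\e{\varepsilon}
\newcommand\ph{\varphi}
\DeclareMathOperator\re{Re}
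\DeclareMathOperator\im{Im}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\Av{Av}

\begin{document}

\title[Period functions for all weights and spectral parameters]{Period functions for Maass cusp forms of arbitrary weight, multiplier system and spectral parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruggeman, Choie and Pohl identified vector-valued Maass cusp forms for $\SL_2(\ZZ)$ with period functions when the weight $k$ is real, the multiplier system is unitary, $0<\re s<1$ and $s\not\equiv\pm k/2\bmod 1$. We prove that the period map is bijective for every cofinite Fuchsian group with cusps, every complex weight and every finite-dimensional multiplier system, provided only that neither $s+k/2$ nor $s-k/2$ is a non-positive integer. This range is optimal, and the inverse is an explicit integral. We also determine the space of period functions at all excluded parameters, and we apply the results to Jacobi Maass cusp forms.
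\end{abstract}

\maketitle

\section{Introduction}

Lewis \cite{L97} and Lewis--Zagier \cite{LZ01} showed that Maass cusp forms of weight $0$ for $\SL_2(\ZZ)$ correspond bijectively to certain solutions of a three-term functional equation, called period functions. Bruggeman \cite{B97} interpreted the correspondence by means of hyperfunctions. It was extended to subgroups of finite index by Deitmar--Hilgert \cite{DH07}, and to certain unipotent twists by Deitmar \cite{D11}. Bruggeman--Lewis--Zagier \cite{BLZ15} gave a cohomological version for all cofinite groups, in weight $0$ and for spectral parameters with $0<\re s<1$. From this, M\"oller--Pohl \cite{MP13} and Pohl \cite{P12} derived descriptions of cusp forms by finite-term transfer operators. A version for symmetric spaces of rank one, without weight or twist, is in \cite{BCMP}.

Period functions in non-integral weight were studied by M\"uhlenbruch \cite{M03} and M\"uhlenbruch--Raji \cite{MR}. Bruggeman--Choie--Diamantis \cite{BCD} described holomorphic forms of complex weight by cohomology. The result closest to ours is due to Bruggeman, Choie and Pohl \cite[Theorems A and 7.1]{BCP}. Let $k\in\RR$, let $v_k$ be the multiplier system of the power $\eta^{2k}$ of the Dedekind eta function, and let $\rho$ be a finite-dimensional unitary representation of $\SL_2(\ZZ)$. They prove that a period map
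\begin{equation}\label{bcp}
\A^0_k(s,\rho v_k)\longrightarrow \FE^\omega_{\rho v_k,s,k}
\end{equation}
from Maass cusp forms to period functions is bijective if $0<\re s<1$ and $s\not\equiv\pm k/2\bmod 1$. They expect an extension to other discrete groups, and they leave open how the weight shifting operators act on period functions.

In this paper we find the exact range of validity of this correspondence, remove the restrictions on the group, the weight and the representation, and describe the period functions outside that range.

Let $\Gamma\subset\SL_2(\RR)$ be a cofinite discrete group with cusps that contains $-I_2$. Let $s,k\in\CC$, and let $\chi$ be a multiplier system of weight $k$ on a finite-dimensional space $V$. We do not require $\chi$ to be unitary, even on parabolic elements. We write $\A^0_k(s,\chi)$ for the space of $V$-valued Maass cusp forms of weight $k$ and eigenvalue $s(1-s)$.

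We fix a $\Gamma$-invariant tessellation of the upper half-plane $\HH$ by ideal polygons. A period function attaches a real-analytic function to each oriented edge. It is subject to equivariance, to finite-term equations coming from the cells, and to conditions of smoothness and boundedness at the endpoints of the edges; see Definition~\ref{def-FE}. We denote the space of period functions by $\FE_s(\chi)$. For $\SL_2(\ZZ)$ and the Farey tessellation, a period function is a single function $\psi$ on $(0,\infty)$, and the equation is
\begin{equation}\label{3term}
\psi(t)=\chi(T)^{-1}\psi(t+1)+\chi(T')^{-1}(t+1)^{-2s}\,\psi\Bigl(\frac t{t+1}\Bigr),
\end{equation}
where $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $T'=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. The period map $\Pm_k\colon\A^0_k(s,\chi)\to\FE_s(\chi)$ is given by the same integral as \eqref{bcp}. We call the pair $(s,k)$ \emph{exceptional} if
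\[
s+k/2\in\ZZ_{\le0}\qquad\text{or}\qquad s-k/2\in\ZZ_{\le0}.
\]

\begin{mainthm}\label{thmA}
If $(s,k)\in\CC^2$ is not exceptional, then $\Pm_k\colon\A^0_k(s,\chi)\to\FE_s(\chi)$ is bijective for all $\Gamma$ and $\chi$.

If $(s,k)$ is exceptional, then $\Pm_k$ fails to be bijective for some multiplier system of $\SL_2(\ZZ)$. For real $k$ this multiplier system can be chosen one-dimensional and unitary.
\end{mainthm}

The first part is proved in Theorem~\ref{thm-inv}, together with a formula for the inverse. The second part is Proposition~\ref{prop-sharp}. The theorem covers many parameters with $s\equiv\pm k/2\bmod1$. For example, if $\chi$ is unitary, $k>0$ is not an integer and $s=1-k/2$, it says that the period functions are exactly the Eichler periods of the holomorphic cusp forms of weight $k$.

To describe the remaining parameters, let $S_r^+(\chi)$ and $S_r^-(\chi)$ be the spaces of holomorphic cusp forms of weight $r$ on the upper and on the lower half-plane. By convention $S_r^\pm(\chi)=0$ unless $\pm r\equiv k\bmod 2$. Let $X_\pm$ be the operators that shift the weight by $\pm2$. An exceptional pair satisfies $k=\pm(2s+2j)$ for some sign and some $j\in\ZZ_{\ge0}$.

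\begin{mainthm}\label{thmB}
Let $k=\pm(2s+2j)$ with $j\in\ZZ_{\ge0}$, and let $\Gamma$ and $\chi$ be arbitrary.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $2s\notin\ZZ_{\le1}$, and put $k_0=\pm(2s-2)$. Then $\Pm_{k_0}\colon\A^0_{k_0}(s,\chi)\to\FE_s(\chi)$ is bijective, and $\Pm_k$ is a non-zero multiple of $\Pm_{k_0}\circ X_\mp^{j+1}$. The kernel of $\Pm_k$ is isomorphic to $S^\pm_{2s}(\chi)$.
\item Let $2s\in\ZZ_{\le1}$. Then there is an exact sequence
\[
0\to\FE_s^{\mathrm{pol}}(\chi)\to\FE_s(\chi)\to S^+_{2s}(\chi)\oplus S^-_{2s}(\chi)\to0 .
\]
Here $\FE_s^{\mathrm{pol}}(\chi)$ is the space of period polynomials of degree at most $-2s$, which is zero for $s=\frac12$.
\item Let $\chi$ be unitary. If $2s\in\ZZ_{\le0}$, then $\FE_s(\chi)=\FE_s^{\mathrm{pol}}(\chi)$. Otherwise
\[
\Pm_k=0,\qquad \A^0_k(s,\chi)\cong S^\pm_{2s}(\chi),\qquad \FE_s(\chi)\cong S^+_{2-2s}(\chi)\oplus S^-_{2-2s}(\chi).
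\]
\end{enumerate}
\end{mainthm}

Part (i) depends on Proposition~\ref{prop-shift}, which answers the question on weight shifting: the operator $X_\pm$ multiplies the period function by $1-s\pm k/2$.

The space $\FE^\omega_{\rho v_k,s,k}$ in \eqref{bcp} is defined by continuity at $0$ and $\infty$, which is weaker than what we ask. We show in Corollary~\ref{cor-comp} that the two definitions agree for $\re s\ge0$, whereas continuity is too weak for $\re s<0$. For the map \eqref{bcp} itself this gives the following answer.

\begin{mainthm}\label{thmC}
Let $k\in\RR$ and $s\in\CC$. The map \eqref{bcp} is bijective for every finite-dimensional unitary representation $\rho$ of $\SL_2(\ZZ)$ if and only if $\re s\ge0$ and $(s,k)$ is not exceptional.
\end{mainthm}

Several of our tools come from earlier work. The period integral, the one-sided averages and the recovery of an eigenfunction from the sides of a cell are those of \cite{LZ01,BLZ15,BCP}. The transverse Poisson transformation is due to \cite{BLZ13} in weight $0$ and to \cite[\S6.3]{BCP} in real weight. We normalize it so that it is entire in $(s,k)$.

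The main new step is to move its path of integration onto two vertical rays (Lemma~\ref{lem-rays}). This expresses the eigenfunction attached to a period function through the jump of the period function at a cusp. The jump is an analogue of the periodic holomorphic function in \cite{LZ01}. Cuspidality and injectivity can both be read off from this formula, with no use of spectral theory or of $\re s$. We do not treat non-cuspidal forms.

\medskip
Sections~\ref{s-Mf} and~\ref{s-ps} contain the definitions, and Section~\ref{s-pf} the period map. In Section~\ref{s-av} we compare our period functions with those of \cite{BCP}. The inverse map is prepared in Section~\ref{s-tp} and constructed in Section~\ref{s-inv}. Section~\ref{s-exc} deals with the exceptional parameters, and Section~\ref{s-J} with Jacobi Maass forms.

\section{Maass forms}\label{s-Mf}

Throughout we write $z=x+iy\in\HH$ and
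\[
a=s+k/2,\qquad b=s-k/2,\qquad \sigma=\re s .
\]
Replacing $k$ by $k\pm2$ replaces $(a,b)$ by $(a\pm1,b\mp1)$. Complex powers are principal values, $\Gf$ is the gamma function, $\HH^-$ is the lower half-plane, and $\CC'=\CC\smallsetminus(-\infty,0]$.

\subsection{Multiplier systems and cusp forms}
An element $g$ of the universal covering group $\tG$ of $\SL_2(\RR)$ is a matrix, with lower row $(c,d)$, together with a holomorphic branch $\ell_g$ of $\log(cz+d)$ on $\HH$. The product satisfies $\ell_{gh}(z)=\ell_g(hz)+\ell_h(z)$. We lift $T$, $T'$ and $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ by the principal branch. The group $\tG$ acts in weight $k$ by
\[
(u|_kg)(z)=e^{-ik\im\ell_g(z)}u(gz).
\]

Let $\tGm$ be the inverse image of $\Gamma$. A \emph{multiplier system} of weight $k$ is a representation $\chi\colon\tGm\to\GL(V)$ in which the central element $S^2$ acts as $e^{-\pi ik}$. This condition depends only on $k\bmod2$. In \eqref{bcp} one has $\chi=\rho v_k$, and $V$ is the $1$-eigenspace of $\rho(-I_2)$.

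A function on $\HH$ or $\HH^-$ \emph{decays exponentially} if, for some $\e>0$, it is $O(e^{-\e|\im z|})$ as $|\im z|\to\infty$ in each vertical strip. Put $\Delta_k=-y^2(\partial_x^2+\partial_y^2)+iky\,\partial_x$.

\begin{defn}
The space $\A^0_k(s,\chi)$ consists of the smooth $u\colon\HH\to V$ such that $\Delta_ku=s(1-s)u$, that $u|_k\gamma=\chi(\gamma)u$ for $\gamma\in\tGm$, and that $u|_kg$ decays exponentially whenever $g\infty$ is a cusp of $\Gamma$.
\end{defn}

All our constructions are compatible with conjugation by $\tG$. So we may move a given cusp to $\infty$ and arrange that $T\in\tGm$. We then write $A=\chi(T)$.

\begin{lem}\label{lem-cone}
In this situation, let $u\in\A^0_k(s,\chi)$. For some $\e>0$, the function $u$ and each of its derivatives are $O(e^{-\e y})$ as $y\to\infty$ in the cone $|x|\le\e y$.
\end{lem}

\begin{proof}
From $u(z+1)=Au(z)$ we get $u(z)=O(e^{C|x|-\e'y})$ for $y\ge1$, with constants $C,\e'>0$. The elliptic operator $y^{-2}(\Delta_k-s(1-s))$ has constant principal part, and its other coefficients are bounded on $y\ge1$, as are their derivatives. Interior estimates on Euclidean discs of radius $1$ give the same bound for the derivatives of $u$.
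\end{proof}

\subsection{Weight shifting operators}
In weight $k$ we put
\[
X_+=2iy\,\partial_z+k/2,\qquad X_-=-2iy\,\partial_{\bar z}-k/2 .
\]
These operators intertwine $|_k$ with $|_{k\pm2}$. The equation $\Delta_ku=s(1-s)u$ is equivalent to each of
\begin{equation}\label{XX}
X_-X_+u=a(b-1)u,\qquad X_+X_-u=b(a-1)u .
\end{equation}
By Lemma~\ref{lem-cone}, $X_\pm$ maps $\A^0_k(s,\chi)$ to $\A^0_{k\pm2}(s,\chi)$. By \eqref{XX}, if $2s\notin\ZZ_{\le0}$, $j\in\ZZ_{\ge0}$ and $\chi$ has weight $\pm2s$, then
\begin{equation}\label{shiftiso}
X_\pm^j\colon\A^0_{\pm2s}(s,\chi)\longrightarrow\A^0_{\pm(2s+2j)}(s,\chi)\quad\text{is bijective,}
\end{equation}
and $X_\mp^j$ is a non-zero multiple of its inverse.

For $\pm r\equiv k\bmod2$ we define $S_r^\pm(\chi)$ as the kernel of $X_\mp$ in $\A^0_{\pm r}(r/2,\chi)$. Its elements have the form $y^{r/2}F(z)$ with $F$ holomorphic on $\HH$, respectively $y^{r/2}F(\bar z)$ with $F$ holomorphic on $\HH^-$. We also regard $F$ itself as an element of $S_r^\pm(\chi)$.

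\begin{lem}\label{lem-unit}
Let $\chi$ be unitary. Then $\A^0_{\pm r}(r/2,\chi)=S^\pm_r(\chi)$ for $\pm r\equiv k\bmod 2$. If $a$ and $b$ are real and non-positive, then $\A^0_k(s,\chi)=0$. In particular $S_r^\pm(\chi)=0$ for $r\le0$.
\end{lem}

\begin{proof}
The weight is real, and $-X_-$ is adjoint to $X_+$ for the Petersson product. So \eqref{XX} gives
\[
\|X_+u\|^2=a(1-b)\|u\|^2,\qquad \|X_-u\|^2=b(1-a)\|u\|^2 .
\]
This proves the first claim. If $a,b\le0$, both norms vanish. Then $2y\,\partial_yu=X_+u+X_-u=0$, and $u=0$ by its decay.
\end{proof}

\section{Principal series representation}\label{s-ps}

We use the line model. For real $t$ with $ct+d\ne0$, let $\ell_g(t)$ be the boundary value from $\HH$, and put
\begin{equation}\label{prs}
(\ph|g)(t)=e^{-a\ell_g(t)-b\overline{\ell_g(t)}}\ph(gt)=|ct+d|^{-2s}e^{-ik\im\ell_g(t)}\ph(gt).
\end{equation}
Since $\im\ell_g(t)\in\pi\ZZ$, this right action depends only on $s$ and on $k\bmod2$. We call $\ph$ continuous, smooth or analytic at $\infty$ if $\ph|S$ is so at $0$. This means that for large $|t|$
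\begin{equation}\label{atinf}
\ph(t)=\begin{cases}t^{-2s}\alpha(1/t)&\text{if }t>0,\\ e^{-\pi ik}(-t)^{-2s}\alpha(1/t)&\text{if }t<0,\end{cases}
\end{equation}
with $\alpha$ continuous, smooth or analytic near $0$. The action preserves these notions on $\PR$.

\subsection{Tessellations and period functions}
We fix a locally finite $\Gamma$-invariant tessellation of $\HH$ by ideal polygons with finitely many sides. We require that its vertices are exactly the cusps and that there are finitely many orbits of cells. Such a tessellation exists: apply the construction of Epstein and Penner \cite{EP88} to a torsion-free normal subgroup of finite index and a $\Gamma$-invariant family of horoballs. The construction is canonical, so the result is $\Gamma$-invariant.

Edges are oriented, and $\bar e$ is the opposite of $e$. We denote by $I_e$ the open interval of $\PR$ on the right of $e$. For the geodesic $e_*$ from $0$ to $\infty$ this is $(0,\infty)$. The sides of a cell are oriented clockwise, so that the cell lies on their right. Put $W_\delta=\{t\neq0:|\arg t|<\delta\}$.

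\begin{defn}\label{def-FE}
The space $\FE_s(\chi)$ of \emph{period functions} consists of the families $f=(f_e)$ of analytic $V$-valued functions $f_e$ on $I_e$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $f_{\gamma e}|\gamma=\chi(\gamma)f_e$ for all $\gamma\in\tGm$.
\item If $e_0,\dots,e_m$ are the sides of a cell, in any order, then $f_{\bar e_0}=f_{e_1}+\dots+f_{e_m}$ on $I_{\bar e_0}$.
\item The function $c_e$ that equals $f_e$ on $I_e$ and $-f_{\bar e}$ on $I_{\bar e}$ extends smoothly to $\PR$.
\item If $e=ge_*$, then $f_e|g$ extends holomorphically to $W_\delta$ for some $\delta\in(\pi/2,\pi)$, and is $O\bigl((1+|t|)^{-2\sigma}\bigr)$ there.
\end{enumerate}
\end{defn}

The element $g$ in (d) is unique up to a dilation and a central factor, so its choice does not matter. By (a), a period function consists of finitely many functions, and (b) says that they form a $1$-eigenfunction of a finite-term transfer operator. The group $\SL_2(\ZZ)/\{\pm I_2\}$ acts simply transitively on the edges of the Farey tessellation. In that case (a) and (b) amount to \eqref{3term} for $\psi=f_{e_*}$. Condition (d) is redundant if the eigenvalues of $\chi$ at the cusps have modulus $1$ (Proposition~\ref{prop-reg}), but not in general (Example~\ref{ex-d}).

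\rmrk{Standard position}
Let $f$ satisfy (a) and (b), and let $e$ be an edge. After conjugation we have $e=e_*$ and $T\in\tGm$. We then say that $e$ is in \emph{standard position}, and write $\psi_+$ and $\psi_-$ for the restrictions of $c_e$ to $(0,\infty)$ and $(-\infty,0)$.

By (b), the sum of the $c_{e'}$ over the sides $e'$ of a cell vanishes away from the vertices. We add these relations over the finitely many cells with vertex $\infty$ that lie between $T^{-1}e$ and $e$. With (a) we get
\begin{equation}\label{diff}
c_e(t)-A^{-1}c_e(t+1)=h(t),\qquad h\text{ analytic at }\infty ,
\end{equation}
because $h$ is a sum of functions $c_{e'}$ for edges with both endpoints in $\RR$.

\subsection{Holomorphic extension}
The next result is the bootstrap argument of \cite[Chapter III, \S4]{LZ01} for a general tessellation.

\begin{prop}\label{prop-ext}
Let $f$ satisfy \textup{(a)} and \textup{(b)}. Suppose that for each edge $e=ge_*$ the function $f_e|g$ extends holomorphically to some $W_\delta$ with $\delta>0$. Then all these functions extend holomorphically to $\CC'$.
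\end{prop}

\begin{proof}
By (a), one $\delta$ serves for all edges. We may assume that $e=e_*$. Repeated use of (b) gives $f_e=\sum_jf_{e_j}$ on $(0,\infty)$, where $e_j$ runs from $x_j$ to $x_{j+1}$ and $0=x_0>x_1>\dots>x_n=-\infty$. By local finiteness, only finitely many edges have endpoints at spherical distance greater than a given positive number. So we can make this subdivision of $[-\infty,0]$ as fine as we like.

For $t>0$ we have
\[
f_{e_j}(t)=(t-x_{j+1})^{-2s}\,\phi_j\Bigl(\frac{t-x_j}{t-x_{j+1}}\Bigr)\quad(j<n-1),\qquad f_{e_{n-1}}(t)=\phi_{n-1}(t-x_{n-1}),
\]
with all $\phi_j$ holomorphic on $W_\delta$. Let $K=\{R^{-1}\le|t|\le R,\ |\arg t|\le\pi-R^{-1}\}$. The function $\arg(t-x)$, taken to be $0$ for $x=-\infty$, is uniformly continuous on $K\times[-\infty,0]$. For a fine subdivision, the points at which the $\phi_j$ are evaluated therefore lie in $W_\delta$ for all $t\in K$. So $f_e$ extends to $K$, and these sets exhaust $\CC'$.
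\end{proof}

Let $f\in\FE_s(\chi)$. We apply (d) and the proposition to $e_*$ and to $\bar e_*=Se_*$. This shows that in standard position, for some $\delta>\pi/2$,
\begin{equation}\label{psipm}
\psi_\pm\text{ is holomorphic on }\pm\CC',\qquad \psi_\pm(t)=O\bigl((1+|t|)^{-2\sigma}\bigr)\text{ on }\pm W_\delta .
\end{equation}

\section{Period functions of cusp forms}\label{s-pf}

\subsection{Poisson kernel and Green's form}
We take these from \cite[\S\S4.1--4.2]{BCP}, written in the line model. The Poisson kernel is
\[
R_k(t,z)=R_{s,k}(t,z)=y^s(t-z)^{-b}(t-\bar z)^{-a}.
\]
For $z,w\in\HH$ we have
\begin{equation}\label{log}
\log(gz-g\bar w)=\log(z-\bar w)-\ell_g(z)-\overline{\ell_g(w)} ,
\end{equation}
since the exponentials of both sides agree and $\tG$ is connected. Hence $R_k$ is invariant when $g$ acts by \eqref{prs} on $t$ and by $|_{-k}$ on $z$. As a function of $z$ of weight $-k$, it satisfies
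\begin{equation}\label{XR}
X_+R_k=bR_{k-2},\qquad X_-R_k=aR_{k+2}.
\end{equation}
In particular $\Delta_{-k}R_k=s(1-s)R_k$.

For $u$ of weight $k$ and $v$ of weight $-k$, one of them scalar-valued, the Green's form is
\[
[u,v]_k=\frac1{2iy}\bigl((X_+u)\,v\,dz-u\,(X_-v)\,d\bar z\bigr).
\]
It satisfies $[u|_kg,v|_{-k}g]_k=g^*[u,v]_k$ and
\begin{equation}\label{green}
[u,v]_k+[v,u]_{-k}=d(uv),\qquad d[u,v]_k=(v\,X_-X_+u-u\,X_+X_-v)\frac{dz\wedge d\bar z}{(2iy)^2}.
\end{equation}
So it is closed if $u$ and $v$ both have eigenvalue $s(1-s)$.

\subsection{The period map}
For $u\in\A^0_k(s,\chi)$ we define $\Pm_ku=(f_e)$ by
\begin{equation}\label{P}
f_e(t)=\int_e\bigl[u,R_k(t,\cdot)\bigr]_k\qquad(t\in I_e).
\end{equation}

\begin{prop}\label{prop-P}
For all $s,k\in\CC$ we have $\Pm_ku\in\FE_s(\chi)$.
\end{prop}

\begin{proof}
The integrals converge by Lemma~\ref{lem-cone}. The invariance of $R_k$ gives (a), and the closedness of the integrand gives (b).

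Let $e$ be in standard position. The function $c_e$ is given by \eqref{P} for all real $t\ne0$. On $e$ we have $|t-z|\ge y$, and $u$ and $X_+u$ decay faster than any power of $y$ at both ends. So we may differentiate under the integral, and $c_e$ is smooth on $\RR$. The same argument for $\bar e$ gives smoothness at $\infty$. This proves (c).

By Lemma~\ref{lem-cone} at $0$ and $\infty$, for $t>0$ we may turn the path into the ray $\arg z=\pi/2+2\e$, with $\e>0$ small. For $z$ on this ray and $t\in W_{\pi/2+\e}$, the numbers $t-z$ and $t-\bar z$ lie in $\CC'$, and their moduli are comparable to $|t|+|z|$. So $R_k$ and $R_{k+2}$ are holomorphic in $t$ and $O\bigl(y^\sigma(|t|+|z|)^{-2\sigma}\bigr)$. The ratio $(|t|+|z|)/(1+|t|)$ lies between $1$ and $|z|$. This proves (d) and the analyticity of $f_e$.
\end{proof}

\begin{prop}\label{prop-shift}
For $u\in\A^0_k(s,\chi)$ we have
\[
\Pm_{k+2}(X_+u)=(1-b)\,\Pm_ku,\qquad \Pm_{k-2}(X_-u)=(1-a)\,\Pm_ku .
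\]
If $X_-u=0$, then $(\Pm_ku)_e=-b\int_e u\,R_{k-2}\,dz/(2iy)$. Moreover, $\Pm_{\pm2s}$ vanishes on $S^\pm_{2s}(\chi)$.
\end{prop}

\begin{proof}
From \eqref{XX} and \eqref{XR} we obtain
\begin{align*}
[R_{k+2},X_+u]_{-k-2}&=(b-1)[u,R_k]_k,\\
[X_-u,R_{k-2}]_{k-2}&=(a-1)[R_k,u]_{-k}.
\end{align*}
By \eqref{green}, interchanging the two entries of the Green's form changes the sign of its integral over an edge. This gives the three formulas. For $k=2s$ we have $b=0$, so $\Pm_{2s}$ vanishes on $S^+_{2s}(\chi)$. For $k=-2s$ and $X_+u=0$, the form $[u,R_k]_k$ is zero because $a=0$.
\end{proof}

\section{One-sided averages}\label{s-av}

This section relates Definition~\ref{def-FE} to weaker regularity conditions. It is not used in the proofs of Theorems~\ref{thmA} and~\ref{thmB}. Following \cite{FP20}, we say that $\chi$ has \emph{non-expanding cusp monodromy} if at each cusp all eigenvalues of $A$ have modulus $1$.

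Assume this, and let $n=\dim V$, so that $\|A^{-m}\|=O(m^{n-1})$. Put
\[
D\phi(t)=\phi(t)-A^{-1}\phi(t+1),\qquad \Sigma_R=\{t:|t|>R,\ |\arg t|<3\pi/4\}.
\]
Let $r$ be holomorphic and $O(|t|^{-M})$ on $\Sigma_R$, with $M>n$. For $t\in\Sigma_{2R}$ and $m\ge0$ we have $t+m\in\Sigma_R$ and $|t+m|\asymp|t|+m$. Hence
\[
\Av r(t)=\sum_{m\ge0}A^{-m}r(t+m)
\]
is holomorphic and $O(|t|^{n-M})$ on $\Sigma_{2R}$, and $D\Av r=r$. Conversely, if $D\phi=r$ and $\phi(t)=O(t^{-n})$ for large real $t$, then $\phi=\Av r$ there, since the sum telescopes.

\begin{prop}\label{prop-reg}
Let $f=(f_e)$ be a family of analytic functions that satisfies \textup{(a)} and \textup{(b)}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\chi$ has non-expanding cusp monodromy, then \textup{(c)} implies \textup{(d)}.
\item If $\chi$ is unitary, $\re s\ge0$, and each $c_e$ extends continuously to $\PR$, then \textup{(c)} holds.
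\end{enumerate}
\end{prop}

\begin{proof}
We put an edge $e$ in standard position. By \eqref{diff}, $D\psi_+=t^{-2s}\beta(1/t)$ for large $t$, with $\beta$ holomorphic near $0$. The function $\psi_-(-t)$ satisfies an equation of the same kind with $A^{-1}$ in place of $A$. So what we prove for $\psi_+$ at $+\infty$ also holds for $\psi_-$ at $-\infty$.

(i) Let $p$ be $t^{-2s}$ times the Taylor polynomial of $t^{2s}\psi_+$ in $1/t$ of degree $M-1$. Then $r=D(\psi_+-p)$ is $t^{-2s}$ times a function holomorphic at $\infty$. It is $O(|t|^{-2\sigma-M})$ for real $t$, and hence on $\Sigma_R$. For large $M$ we get $\psi_+=p+\Av r$, which is holomorphic and $O(|t|^{-2\sigma})$ on $\Sigma_{2R}$.

The corresponding result at $-\infty$, applied to the edge $\bar e$, shows that $\psi_+$ is holomorphic and bounded for small $|t|$ with $|\arg t|<3\pi/4$. Since $\psi_+$ is analytic on $(0,\infty)$, it extends to a thin wedge. By Proposition~\ref{prop-ext} it extends to $\CC'$, and the two bounds give (d).

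(ii) We diagonalize $A$ and consider one component, with eigenvalue $\lambda$. If $\lambda\ne1$, then $Dt^{-\nu}=(1-\lambda^{-1})t^{-\nu}+\cdots$. If $\lambda=1$, then $Dt^{-\nu}=\nu t^{-\nu-1}+\cdots$ and $D\log t=-t^{-1}+\cdots$. So the equation for $\psi_+$ has a formal solution
\[
\mu\log t+\sum_{m\ge-1}\mu_mt^{-2s-m}.
\]
For $\lambda\ne1$ we have $\mu=\mu_{-1}=0$. For $\lambda=1$ we omit the term $t^0$ if it occurs, and $\mu=0$ unless $s\in\{0,\frac12\}$.

Let $p$ be a long truncation of this series. Then $\psi_0=p+\Av\bigl(t^{-2s}\beta(1/t)-Dp\bigr)$ is an exact solution. It does not depend on the truncation, so it has the series as its asymptotic expansion in a sector. The difference $P=\psi_+-\psi_0$ satisfies $P(t+1)=\lambda P(t)$. By the continuity of $c_e$ at $\infty$, the function
\[
\mu_{-1}t+\mu t^{2s}\log t+t^{2s}P(t)
\]
has a finite limit as $t\to+\infty$. We let $t$ run through $t_0+\ZZ_{\ge0}$, for an arbitrary large $t_0$.

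Suppose that $\lambda\ne1$ and $P(t_0)\ne0$. The limit is then non-zero, because $\re s\ge0$. But the ratio of consecutive terms tends to $\lambda$, a contradiction. So $P=0$.

Suppose that $\lambda=1$, so that $P$ is constant along the sequence. If $s\notin\{0,\frac12\}$, then $\mu_{-1}=P(t_0)=0$. This follows by comparing orders of growth, and from the fact that $t^{i\vartheta}$ has no limit along the sequence for real $\vartheta\ne0$. If $s=\frac12$, then $\mu_{-1}=0$ by our choice, and we get $\mu=P(t_0)=0$. If $s=0$, then $\mu_{-1}=\mu=0$, and the periodic function $P$ has a limit and is constant.

In all cases $t^{2s}\psi_+$ has an asymptotic power series in $1/t$ in a sector. By Cauchy's estimates, the function $\alpha$ attached to $c_e$ in \eqref{atinf} is smooth from the right at $0$, and likewise from the left. Let $\sum_md_mt^{-m}$ be the difference of the two Taylor series. By \eqref{diff}, $D$ annihilates $\sum_md_mt^{-2s-m}$. The first non-zero term of this series would have $2s+m=0$, and hence $m=0$. But $d_0=0$ by continuity. So $c_e$ is smooth at $\infty$. Passing to $\bar e$ gives smoothness at $0$.
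\end{proof}

\rmrk{The projective model}
Take $\Gamma=\SL_2(\ZZ)$, the Farey tessellation, and $\chi=\rho v_k$ as in \eqref{bcp}. Multiplication by $(t-i)^b(t+i)^a$ carries the action \eqref{prs} and the kernel $R_k$ to the action and the kernel of \cite{BCP}. The space $\FE^\omega_{\rho v_k,s,k}$ of \cite[\S3.1]{BCP} corresponds to the analytic families with (a) and (b) for which $c_{e_*}$ is continuous on $\PR$ and $\psi_+$ extends holomorphically to some wedge. Thus $\FE_s(\chi)\subset\FE^\omega_{\rho v_k,s,k}$, and \eqref{bcp} is $\Pm_k$ followed by this inclusion.

\begin{cor}\label{cor-comp}
If $\re s\ge0$, then $\FE_s(\rho v_k)=\FE^\omega_{\rho v_k,s,k}$. If $\re s<0$ and $V\ne0$, the inclusion is strict.
\end{cor}

\begin{proof}
The first claim follows from Proposition~\ref{prop-reg}. Let $\re s<0$. Choose $v\ne0$ and a real $\nu\ne0$ with $\chi(T)v=e^{2\pi i\nu}v$, and put $P(t)=e^{2\pi i\nu t}v$. This function is continuous at $\infty$, and $P_{\gamma^{-1}\infty}=\chi(\gamma)^{-1}P|\gamma$ depends only on the cusp $\gamma^{-1}\infty$. For an edge $e$ from $\xi$ to $\xi'$ put $c_e=P_{\xi'}-P_\xi$. We obtain an element of $\FE^\omega_{\rho v_k,s,k}$ with
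\[
\psi_+(t)=P(t)-\chi(S)^{-1}t^{-2s}P(-1/t).
\]
It grows exponentially on one half of the imaginary axis, so it violates (d).
\end{proof}

\section{The transverse Poisson transformation}\label{s-tp}

For smooth $\phi$, the integral $\Gf(\nu)^{-1}\int_0^1r^{\nu-1}\phi(r)\,dr$ extends by partial integration to an entire function of $\nu$, with value $\phi(0)$ at $\nu=0$. For each $\nu$ it depends continuously on finitely many derivatives of $\phi$. Integrals with such endpoint singularities are understood in this sense.

\subsection{Definition and equivariance}
Let $\ph$ be holomorphic near the segment from $\bar z$ to $z$, and write $t_\tau=\tau z+(1-\tau)\bar z$. We put
\begin{equation}\label{T}
\Tm_k\ph(z)=\frac{y^s}{\Gf(a)\Gf(b)}\int_0^1\tau^{a-1}(1-\tau)^{b-1}\ph(t_\tau)\,d\tau .
\end{equation}
This is real-analytic in $z$ and, for fixed $\ph$, entire in $(a,b)$. If $\ph$ is analytic at a real point, then $\Tm_k\ph(z)$ is defined for $z\in\HH$ near that point.

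\begin{lem}\label{lem-T}
We have $X_+\Tm_k\ph=a\,\Tm_{k+2}\ph$ and $X_-\Tm_k\ph=b\,\Tm_{k-2}\ph$. Hence $\Tm_k\ph$ is an eigenfunction of $\Delta_k$ with eigenvalue $s(1-s)$. If $x_0$ and $gx_0$ lie in $\RR$ and $\ph$ is analytic at $gx_0$, then $\Tm_k(\ph|g)=(\Tm_k\ph)|_kg$ near $x_0$.
\end{lem}

\begin{proof}
We may assume that $\re a$ and $\re b$ are large. We have
\[
X_+\bigl(y^s\ph(t_\tau)\bigr)=y^s(\tau\partial_\tau+a)\ph(t_\tau)=y^s\tau^{1-a}\partial_\tau\bigl(\tau^a\ph(t_\tau)\bigr).
\]
Partial integration gives the formula for $X_+$, and the one for $X_-$ is symmetric. The eigenvalue follows from \eqref{XX}.

In the variable $t=t_\tau$, formula \eqref{T} becomes
\[
\Tm_k\ph(z)=\frac{2^{1-2s}e^{-\pi ik/2}}{i\,\Gf(a)\Gf(b)}\int_{\bar z}^zR_{1-s,-k}(t,z)\,\ph(t)\,dt .
\]
In a small disc centred on the real axis we may replace the segment by any circular arc from $\bar z$ to $z$, with the kernel continued from the real point of the arc. Now we substitute $gt$ for $t$ and use the invariance of $R_{1-s,-k}$. The factors in \eqref{prs} for $(s,k)$ and for $(1-s,-k)$ have product $(ct+d)^{-2}$, which is the derivative of $gt$. This gives the last claim.
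\end{proof}

\subsection{Kernel function}
Let $\mathbf F(a,b;c;\cdot)={}_2F_1(a,b;c;\cdot)/\Gf(c)$, which is entire in its parameters. For $z_1=x_1+iy_1\ne z$ in $\HH$ put
\[
q(z_1,z)=(yy_1)^s(\bar z-z_1)^{-b}(z-\bar z_1)^{-a}\,\mathbf F(a,b;2s;1-\varrho),\qquad \varrho=\frac{|z-z_1|^2}{|z-\bar z_1|^2}.
\]
Up to normalization this is the kernel of \cite[\S6.1]{BCP}. By \eqref{log} it is invariant when $\tG$ acts by $|_{-k}$ on $z_1$ and by $|_k$ on $z$.

\begin{lem}\label{lem-q}
For $x>x_1$ we have $\Tm_k\bigl(R_k(\cdot,z_1)\bigr)(z)=q(z_1,z)$. On $\HH\smallsetminus\{z\}$, the function $q(\cdot,z)$ is an eigenfunction of $\Delta_{-k}$ with eigenvalue $s(1-s)$. Near $z$ it is the sum of a smooth function and $\kappa(z_1)\log|z_1-z|^2$, where $\kappa$ is smooth and
\[
\kappa(z)=-\frac{4^{-s}e^{-\pi ik/2}}{\Gf(a)\Gf(b)} .
\]
\end{lem}

\begin{proof}
For the first claim we may assume, by analytic continuation, that $\re a,\re b>0$ and that $y$ is small. The substitution $\theta=\tau(z-\bar z_1)/(t_\tau-\bar z_1)$ turns the left side into
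\[
\frac{(yy_1)^s(\bar z-z_1)^{-b}(z-\bar z_1)^{-a}}{\Gf(a)\Gf(b)}\int_0^1\theta^{a-1}(1-\theta)^{b-1}\bigl(1-(1-\varrho)\theta\bigr)^{-b}d\theta .
\]
This is $q(z_1,z)$ by Euler's integral \cite[15.6.1]{DLMF}. The eigenvalue equation follows for $x_1<x$, and then for all $z_1\neq z$ by analyticity.

By \cite[15.8.10]{DLMF}, the function
\[
\mathbf F(a,b;a+b;1-\varrho)+\frac{{}_2F_1(a,b;1;\varrho)}{\Gf(a)\Gf(b)}\log\varrho
\]
is holomorphic at $\varrho=0$. This remains true if $a$ or $b$ lies in $\ZZ_{\le0}$, since the first term is then a polynomial and the second is zero. The last claim follows.
\end{proof}

\subsection{Integration along vertical rays}
Let $F^+$ and $F^-$ be holomorphic on $\HH$ and $\HH^-$ respectively, and $O(|t|^{-2\sigma})$ as $|\im t|\to\infty$ in vertical strips. For $(z,w)\in\HH\times\HH^-$ put $Y=-i(z-w)$, so that $\re Y>0$, and
\begin{multline}\label{L}
L(F^+,F^-;z,w)=\frac1{\Gf(a)\Gf(b)}\int_0^\infty r^{b-1}(r+Y)^{a-1}F^+(z+ir)\,dr\\
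+\frac1{\Gf(a)\Gf(b)}\int_0^\infty r^{a-1}(r+Y)^{b-1}F^-(w-ir)\,dr .
\end{multline}
The integrands are $O(r^{-2})$ at infinity, locally uniformly in $(z,w)$. So $L$ is holomorphic in $(z,w)$.

\begin{lem}\label{lem-rays}
Let $\psi_\pm$ satisfy \eqref{psipm}. Then for $\pm x>0$
\[
\Tm_k\psi_\pm(z)=2^{1-2s}y^{1-s}L\bigl(e^{\pm\pi ib}\psi_\pm,\;e^{\mp\pi ia}\psi_\pm;\;z,\bar z\bigr).
\]
In particular, $\Tm_k\psi_\pm$ extends real-analytically to $\HH$.
\end{lem}

\begin{proof}
Take the upper sign. We integrate $(t-z)^{b-1}(t-\bar z)^{a-1}\psi_+(t)\,dt$ around the half-disc $\re t\ge x$, $|t-x|\le R$, where $R>y$. Run through upwards, its diameter contributes
\begin{align*}
&i e^{\pi i(a-b)/2}(2y)^{a+b-1}\int_0^1\tau^{a-1}(1-\tau)^{b-1}\psi_+(t_\tau)\,d\tau\\
&\qquad-ie^{\pi i(a+b)/2}\int_0^{R-y}r^{b-1}(r+2y)^{a-1}\psi_+(z+ir)\,dr\\
&\qquad-ie^{-\pi i(a+b)/2}\int_0^{R-y}r^{a-1}(r+2y)^{b-1}\psi_+(\bar z-ir)\,dr .
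\end{align*}
Keep $\psi_+$ and $R$ fixed and let $a$ and $b$ vary. For $\re a,\re b>0$, Cauchy's theorem says that this sum equals the integral over the semicircle from $x-iR$ to $x+iR$. After division by $\Gf(a)\Gf(b)$ all terms are entire, so the identity holds for the given $a$ and $b$. For these values the semicircle contributes $O(1/R)$, by \eqref{psipm}. We let $R\to\infty$ and obtain the formula.

For the lower sign we use $(z-t)^{b-1}(\bar z-t)^{a-1}\psi_-(t)\,dt$ and the left half-disc. The three exponential factors are then replaced by their inverses.
\end{proof}

\section{From period functions to cusp forms}\label{s-inv}

The following theorem contains the first part of Theorem~\ref{thmA}.

\begin{thm}\label{thm-inv}
Let $s,k\in\CC$. For $f\in\FE_s(\chi)$, each $\Tm_kf_e$ extends real-analytically to $\HH$, and
\begin{equation}\label{Q}
\Qm_kf=\Tm_kf_e+\Tm_kf_{\bar e}
\end{equation}
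is an element of $\A^0_k(s,\chi)$ that does not depend on the edge $e$. We have
\begin{equation}\label{QP}
\Qm_k\Pm_ku=-\frac{2\pi i\,4^{-s}e^{-\pi ik/2}}{\Gf(s+k/2)\,\Gf(s-k/2)}\;u\qquad\text{for }u\in\A^0_k(s,\chi).
\end{equation}
If $(s,k)$ is not exceptional, then $\Pm_k$ and $\Qm_k$ are bijective.
\end{thm}

We divide the proof into four lemmas.

\begin{lem}\label{lem-Q}
For each edge $e$ there is a unique real-analytic function on $\HH$ that agrees with $\Tm_kf_e$ near every point of $I_e\cap\RR$; we denote it again by $\Tm_kf_e$. The function \eqref{Q} does not depend on $e$. It has eigenvalue $s(1-s)$, and it satisfies $(\Qm_kf)|_k\gamma=\chi(\gamma)\Qm_kf$ for $\gamma\in\tGm$. For any cell with sides $e_0,\dots,e_m$,
\begin{equation}\label{Qcell}
\Qm_kf=\Tm_kf_{e_0}+\dots+\Tm_kf_{e_m}.
\end{equation}
\end{lem}

\begin{proof}
Write $e=ge_*$. By Lemmas~\ref{lem-rays} and~\ref{lem-T}, the function $\bigl(\Tm_k(f_e|g)\bigr)|_kg^{-1}$ has the required property, and it is an eigenfunction. Uniqueness is clear.

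By (b) we have $\Tm_kf_{\bar e_0}=\sum_{j\ge1}\Tm_kf_{e_j}$ near $I_{\bar e_0}\cap\RR$, and hence on $\HH$. This is \eqref{Qcell} for the function defined with $e=e_0$. The right side is symmetric in the sides of the cell, and \eqref{Q} is symmetric in $e$ and $\bar e$. Any two cells are joined by a chain of adjacent cells, so \eqref{Q} does not depend on $e$. Finally, (a) and Lemma~\ref{lem-T} give $(\Tm_kf_{\gamma e})|_k\gamma=\chi(\gamma)\Tm_kf_e$.
\end{proof}

\begin{lem}\label{lem-QP}
Formula \eqref{QP} holds.
\end{lem}

\begin{proof}
Let $f=\Pm_ku$. For $z$ on the right of an edge $e$ we have
\[
\Tm_kf_e(z)=\int_e\bigl[u,q(\cdot,z)\bigr]_k .
\]
Indeed, by equivariance we may take $e=e_*$. Then \eqref{P} converges locally uniformly for $\re t>0$, so we may apply $\Tm_k$ under the integral and use Lemma~\ref{lem-q}.

Let $z$ lie inside a cell. By \eqref{Qcell}, $\Qm_kf(z)$ is the integral of $[u,q(\cdot,z)]_k$ over the boundary of the cell, taken clockwise. This form is closed away from $z$. It decays exponentially at the vertices, because $q(\cdot,z)$ and its derivatives grow at most polynomially at a cusp. So we may replace the boundary by a small clockwise circle around $z$. As its radius tends to $0$, only the term $u\,\kappa\,d\bar z_1/(\bar z_1-\bar z)$ contributes, and it gives $2\pi i\,\kappa(z)u(z)$. This proves \eqref{QP} inside the cell, and hence on $\HH$.
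\end{proof}

\rmrk{The jump at a cusp}
Let $f\in\FE_s(\chi)$, and let $e$ be in standard position. We define
\begin{equation}\label{F}
\begin{aligned}
F^+&=e^{\pi ib}\psi_+-e^{-\pi ib}\psi_-&&\text{on }\HH,\\
F^-&=e^{-\pi ia}\psi_+-e^{\pi ia}\psi_-&&\text{on }\HH^-.
\end{aligned}
\end{equation}
Since $f_e=\psi_+$ and $f_{\bar e}=-\psi_-$, Lemma~\ref{lem-rays} gives
\begin{equation}\label{QF}
\Qm_kf(z)=2^{1-2s}y^{1-s}L(F^+,F^-;z,\bar z)\qquad(z\in\HH).
\end{equation}
The functions $F^\pm$ measure the failure of $c_e$ to be analytic at $\infty$. To see this, put $\alpha_+(t)=t^{2s}\psi_+(t)$ and $\alpha_-(t)=e^{\pi ik}(-t)^{2s}\psi_-(t)$. By (c) and \eqref{atinf}, these functions have the same asymptotic power series in $1/t$, as $t\to+\infty$ and as $t\to-\infty$ respectively. A comparison of branches shows that
\begin{equation}\label{alpha}
\alpha_+-\alpha_-=e^{-\pi ib}t^{2s}F^+\ \text{ on }\HH,\qquad \alpha_+-\alpha_-=e^{\pi ia}t^{2s}F^-\ \text{ on }\HH^- .
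\end{equation}

\begin{lem}\label{lem-cusp}
The functions $F^\pm$ decay exponentially, and $\Qm_kf\in\A^0_k(s,\chi)$.
\end{lem}

\begin{proof}
We first show that $F^\pm$ tends to $0$ in vertical strips. After decreasing $\delta>\pi/2$ slightly, \eqref{psipm} holds on the closed wedges. Let $\phi$ be $\alpha_+$ minus the first $M$ terms of its asymptotic series. Then $\phi$ is bounded for $|t|\ge1$, $|\arg t|\le\delta$, and it is $O(t^{-M})$ on the real axis. Consider
\[
\phi(t)\exp\Bigl(M\log t+\frac{iM}{2\delta}\log^2t\Bigr)\qquad(|t|\ge1,\ 0\le\arg t\le\delta).
\]
Its modulus is $|\phi(t)|\,|t|^{M(1-(\arg t)/\delta)}$. It is bounded on the boundary of the region and grows at most polynomially, so it is bounded by the Phragm\'en--Lindel\"of principle. Together with the mirror image of this argument we get $\phi(t)=O(|t|^{-M(1-|\arg t|/\delta)})$. The same holds for $\alpha_-$, with $\arg(-t)$ in place of $\arg t$. As $M$ is arbitrary, \eqref{alpha} shows that $F^\pm$ decays faster than any power of $|t|$ in vertical strips.

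Next we continue \eqref{diff} into the complex domain, once from large positive and once from large negative $t$. Since $h$ is analytic at $\infty$, the combinations \eqref{F} formed from $h$ vanish. Hence $F^\pm(t+1)=AF^\pm(t)$.

Write $A=e^{2\pi iB}$, where the eigenvalues of $B$ have real part in $(0,1]$. Then $F^+(t)=\sum_{m\in\ZZ}e^{2\pi i(B+m)t}w_m$ with $w_m\in V$, and
\[
e^{-2\pi(B+m)y}w_m=\int_0^1e^{-2\pi i(B+m)x}F^+(x+iy)\,dx\longrightarrow0\qquad(y\to\infty).
\]
For $m<0$ all eigenvalues of $B+m$ have non-positive real part, so $w_m=0$. Thus $F^+$ decays exponentially. For $F^-$ we argue in the same way, with real parts in $[-1,0)$.

By Cauchy's estimates the derivatives of $F^\pm$ decay exponentially too. By \eqref{QF}, so does $\Qm_kf$. Every cusp is the end of an edge, so $\Qm_kf$ is a cusp form.
\end{proof}

\begin{lem}\label{lem-inj}
Let $f\in\FE_s(\chi)$.
\begin{enumerate}[label=\textup{(\roman*)}]
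\item If $F^+=F^-=0$ for every edge, then in standard position $c_e$ is the restriction of an entire function that is $O(|t|^{-2\sigma})$ at infinity. This function is zero unless $a,b\in\ZZ$.
\item If $(s,k)$ is not exceptional and $\Qm_kf=0$, then $f=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By \eqref{alpha}, the functions $\alpha_\pm$ define one holomorphic function on $\CC\smallsetminus\{0\}$. It is bounded near $\infty$ by \eqref{psipm}. So $c_e$ is analytic at $\infty$. The same argument for $\bar e$ shows that $c_e$ is analytic at $0$. Hence $\psi_+$ and $\psi_-$ are restrictions of one entire function $\psi$, with the stated bound. Now \eqref{F} reads $\sin(\pi b)\,\psi=\sin(\pi a)\,\psi=0$.

(ii) By \eqref{QF}, the holomorphic function $L(F^+,F^-;z,w)$ vanishes for $w=\bar z$. So it vanishes on all of $\HH\times\HH^-$. We take $w=z-iY$ and let $Y\to+\infty$. The second term of \eqref{L} is exponentially small, by Lemma~\ref{lem-cusp}. After multiplication by $Y^{1-a}$, the first term tends to $\Gf(a)^{-1}\mathcal I^bF^+(z)$, where
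\[
\mathcal I^\nu F(z)=\frac1{\Gf(\nu)}\int_0^\infty r^{\nu-1}F(z+ir)\,dr .
\]
Since $a\notin\ZZ_{\le0}$, we get $\mathcal I^bF^+=0$.

The operators $\mathcal I^\nu$ preserve the space of exponentially decaying holomorphic functions on $\HH$. They satisfy $\mathcal I^\mu\mathcal I^\nu=\mathcal I^{\mu+\nu}$, by the beta integral and analytic continuation, and $\mathcal I^0$ is the identity. Hence $F^+=0$. In the same way $b\notin\ZZ_{\le0}$ gives $F^-=0$.

So (i) applies, and $f=0$ unless $a,b\in\ZZ$. In that case $a,b\ge1$, so the entire function in (i) is $O(|t|^{-2})$ and vanishes as well.
\end{proof}

\rmrk{Completion of the proof of Theorem~\ref{thm-inv}}
Lemmas~\ref{lem-Q} and~\ref{lem-cusp} give the linear map $\Qm_k\colon\FE_s(\chi)\to\A^0_k(s,\chi)$, and Lemma~\ref{lem-QP} gives \eqref{QP}. If $(s,k)$ is not exceptional, the constant in \eqref{QP} is non-zero, so $\Qm_k$ is surjective. It is injective by Lemma~\ref{lem-inj}, and $\Pm_k$ is a non-zero multiple of its inverse.\qed

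\begin{exmp}\label{ex-d}
Without condition (d), the theorem would be false for general $\chi$. Take $\Gamma=\Gamma(2)$, $s=1$ and $k=0$. Let $F$ be a branch on $\HH$ of $(\lambda(1-\lambda))^i$, where $\lambda$ is the modular lambda function. It transforms under a character $\chi$. If a cusp is moved to $\infty$, then $F(z)=Ce^{\nu z}(1+O(e^{-2\pi y}))$ with $C\ne0$ and real $\nu\ne0$. So $F$ decays exponentially along rays tilted to one side.

Put $c_e(t)=\int F(z)(t-z)^{-2}dz$, along a path that joins the endpoints of $e$ and approaches them on such rays. Conditions (a), (b) and (c) follow as in Proposition~\ref{prop-P}. We continue $\psi_+$ and $\psi_-$ to a point $t\in\HH$ by moving the path to the left and to the right of $t$. The residue theorem then gives $F^+=2\pi iF'$. This does not tend to $0$ on vertical lines, so (d) fails by Lemma~\ref{lem-cusp}. By Proposition~\ref{prop-P}, this solution does not come from a cusp form.
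\end{exmp}

\section{Exceptional parameters}\label{s-exc}

In this section $k=\pm(2s+2j)$ with $j\in\ZZ_{\ge0}$. We give the proofs for the upper sign. For the lower sign one interchanges $z$ and $\bar z$, $a$ and $b$, and $X_+$ and $X_-$.

\subsection{Change of weight}
\begin{proof}[Proof of Theorem~\textup{\ref{thmB}(i)}]
The space $\FE_s(\chi)$ is the same for all weights congruent to $k$ modulo $2$. In weight $k_0=2s-2$ the parameters are $(a,b)=(2s-1,1)$. As $2s\notin\ZZ_{\le1}$, Theorem~\ref{thm-inv} shows that $\Pm_{k_0}$ is bijective. By Proposition~\ref{prop-shift},
\[
\Pm_{k_0}\circ X_-^{j+1}=\prod_{l=0}^j(1-2s-l)\;\Pm_k ,
\]
and the product is non-zero. So $\Pm_k$ has the same kernel as $X_-^{j+1}$. By \eqref{shiftiso}, $X_-^j$ maps this kernel bijectively onto $S^+_{2s}(\chi)$.
\end{proof}

\subsection{Integral parameters}
Let $2s=-N$ with $N\in\ZZ_{\ge-1}$. Then $a$ and $b$ are integers, and $(s,k')$ is exceptional for every $k'\equiv k\bmod2$. The action \eqref{prs} becomes $(\ph|g)(t)=(ct+d)^N\ph(gt)$, which makes sense for complex $t$.

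Let $M$ be the space of $V$-valued polynomials of degree at most $N$, with the action $p\mapsto\chi(\gamma)^{-1}p|\gamma$ of $\bar\Gamma=\Gamma/\{\pm I_2\}$. Let $\mathcal C^1$ be the space of equivariant families $(p_e)$ in $M$ with $p_{\bar e}=-p_e$. Let $\mathcal C^2$ be the space of equivariant families in $M$ indexed by the cells. Summation over the sides of a cell defines a map $d\colon\mathcal C^1\to\mathcal C^2$. Its kernel is the space $\FE_s^{\mathrm{pol}}(\chi)$ of \emph{period polynomials}, which we embed in $\FE_s(\chi)$ by $c_e=p_e$.

\begin{lem}\label{lem-H2}
Let $(r_C)\in\mathcal C^2$. If every $\bar\Gamma$-invariant linear form on $M$ vanishes on all $r_C$, then $(r_C)\in d\,\mathcal C^1$.
\end{lem}

\begin{proof}
The stabilizers $\bar\Gamma_C$ of the cells are finite. So every linear form $\Lambda$ on $\mathcal C^2$ can be written as $\Lambda(r)=\sum_{C\bmod\bar\Gamma}\lambda_C(r_C)/|\bar\Gamma_C|$, with an equivariant family $(\lambda_C)$ in $M^*$.

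The group $\bar\Gamma$ acts freely on the edges. Hence an equivariant family $(p'_e)$ in $M$ can be prescribed arbitrarily on representatives. Put $p_e=p'_e-p'_{\bar e}$, and let $C(e)$ be the cell on the right of $e$. Then
\[
\Lambda(dp)=\sum_{e\bmod\bar\Gamma}\lambda_{C(e)}(p_e)=\sum_{e\bmod\bar\Gamma}\bigl(\lambda_{C(e)}-\lambda_{C(\bar e)}\bigr)(p'_e).
\]
If $\Lambda$ vanishes on $d\,\mathcal C^1$, then all $\lambda_C$ are equal, and hence invariant. So $\Lambda$ vanishes on the given family.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thmB}(ii)}]
Let $f\in\FE_s(\chi)$. By Proposition~\ref{prop-ext}, each $f_e$ extends holomorphically from $I_e$ to both half-planes. Put $Jf=f_e+f_{\bar e}$ on $\HH\cup\HH^-$. As in Lemma~\ref{lem-Q}, this does not depend on $e$, and $(Jf)|\gamma=\chi(\gamma)Jf$. In standard position $Jf=\psi_+-\psi_-$, which equals $F^\pm$ up to sign. By Lemma~\ref{lem-cusp} we get a linear map
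\[
J\colon\FE_s(\chi)\to S^+_{2s}(\chi)\oplus S^-_{2s}(\chi).
\]
Its kernel is $\FE_s^{\mathrm{pol}}(\chi)$, by Lemma~\ref{lem-inj}(i) and Liouville's theorem.

For the surjectivity, let $F\in S^+_{2s}(\chi)$. If $N=-1$, put $\omega=F(z)\,dz/(t-z)$. If $N\ge0$, put
\[
\Phi_z(t)=\sum_{l=0}^NF^{(l)}(z)\frac{(t-z)^l}{l!},\qquad \omega=\Phi_z(t)\Bigl(\frac1{t-z}+\frac1{z-\bar z}\Bigr)dz .
\]
The polynomial $\Phi_z\in M$ is characterized by $\Phi_z(t)-F(t)=O((t-z)^{N+1})$. So its formation commutes with the action of $\tG$. The second factor of $\omega$ is $(t-\bar z)\,dz/((t-z)(z-\bar z))$, which is invariant under $(t,z)\mapsto(gt,gz)$. Thus $F\mapsto\omega$ is $\tG$-equivariant for $N\geq0$; for $N=-1$ this is immediate. Hence the functions $c_e(t)=\int_e\omega$ satisfy (a).

In standard position, $c_e(t)$ is the sum of $\int_eF(z)\,dz/(t-z)$ and an element of $M$. As in Proposition~\ref{prop-P}, this integral is smooth on $\RR$. By turning the path we extend it from $(0,\infty)$ to a wedge $W_{\pi/2+\e}$, with the bound $O((1+|t|)^{-1})$. This gives (c) and (d). By the residue theorem, $\psi_+-\psi_-$ equals $2\pi iF$ on $\HH$ and $0$ on $\HH^-$.

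It remains to arrange (b). For $N=-1$ it holds because $\omega$ is closed. For $N\ge0$, the form $d\omega$ is a constant multiple of $\Phi_z\,y^{-2}dx\wedge dy$. By Stokes' theorem, the sum $r_C$ of the $c_e$ over the sides of a cell $C$ is a constant multiple of $\int_C\Phi_z\,y^{-2}dx\,dy$, which lies in $M$.

Let $\lambda$ be an invariant linear form on $M$. Then $z\mapsto\lambda(\Phi_z)$ is a $\Gamma$-invariant holomorphic function that tends to $0$ at all cusps. So it is zero, and $\lambda(r_C)=0$. By Lemma~\ref{lem-H2}, $(r_C)=dp$ with $p\in\mathcal C^1$. The functions $c_e-p_e$ define an element $f\in\FE_s(\chi)$ with $Jf=(2\pi iF,0)$. The summand $S^-_{2s}(\chi)$ is treated in the same way, with $z$ and $\bar z$ interchanged.
\end{proof}

\subsection{Unitary multiplier systems, and optimality}
\begin{proof}[Proof of Theorem~\textup{\ref{thmB}(iii)}]
For $2s\in\ZZ_{\le0}$, combine part (ii) with Lemma~\ref{lem-unit}. Now let $2s\notin\ZZ_{\le0}$. By \eqref{shiftiso} and Lemma~\ref{lem-unit}, $X_+^j$ maps $S^+_{2s}(\chi)$ bijectively onto $\A^0_k(s,\chi)$. So $\Pm_k=0$ by Proposition~\ref{prop-shift}.

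For $s=\frac12$ the description of $\FE_s(\chi)$ is part (ii). Otherwise part (i) and Lemma~\ref{lem-unit} give
\[
\FE_s(\chi)\cong\A^0_{2s-2}(s,\chi)=\A^0_{2s-2}(1-s,\chi)=S^-_{2-2s}(\chi).
\]
The summand $S^+_{2-2s}(\chi)$ is zero in this case. Indeed, $2-2s\equiv k\bmod2$ forces $2s\in\ZZ$, and then $2-2s\le0$.
\end{proof}

For example, let $0<k<1$, $s=k/2$ and $\chi=v_k$ on $\SL_2(\ZZ)$. Then $\A^0_k(s,\chi)$ contains $y^{k/2}\eta^{2k}$. But $\FE_s(\chi)\cong S^-_{2-k}(v_k)$ is zero, since complex conjugation and multiplication by $\eta^{2k}$ embed it in the cusp forms of weight $2$ for $\SL_2(\ZZ)$. So even for $0<\re s<1$ the two spaces can have different dimensions.

\begin{prop}\label{prop-sharp}
Let $(s,k)$ be exceptional. There is a multiplier system $\chi$ of weight $k$ for $\SL_2(\ZZ)$ for which $\Pm_k$ is not bijective. If $k$ is real, we can take $\chi=\rho v_k$ with a unitary character $\rho$.
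\end{prop}

\begin{proof}
If $r\equiv k\bmod2$, then $v_r=\rho v_k$ with the unitary character $\rho=v_{r-k}$. Note that $s$ is real if $k$ is.

Suppose that $\re s>0$. Then $\eta^{4s}\in S^+_{2s}(v_{2s})$. By \eqref{shiftiso} and Proposition~\ref{prop-shift}, its image under $X_+^j$ is a non-zero element of the kernel of $\Pm_k$. If $\re s\le0$ and $s\notin\RR$, we argue in the same way with $\eta^{4s+2n}(z)\,(1,z,\dots,z^n)$ for a large even $n$. This is a cusp form of weight $2s$ for $v_{2s+n}\otimes\mathrm{Sym}^n$.

There remains the case of real $s\le0$. We take $\chi=v_{2s-2}$. The function $G(w)=\eta^{4-4s}(-w)$ is a non-zero element of $S^-_{2-2s}(\chi)$. If $2s\notin\ZZ$, Theorem~\ref{thmB}(iii) gives $\Pm_k=0$ and $\FE_s(\chi)\ne0$.

Finally let $2s=-N\in\ZZ_{\le0}$. By symmetry we may assume that $k\ge0$. If $k\le N$, then $\A^0_k(s,\chi)=0$ by Lemma~\ref{lem-unit}. If $k\ge N+2$, then $\A^0_k(s,\chi)$ is the image of $S^+_{N+2}(\chi)$ under a power of $X_+$, by that lemma and \eqref{shiftiso} for $1-s$. In both cases, Proposition~\ref{prop-shift} shows that each element of the image of $\Pm_k$ has the form $\int_eF(z)(t-z)^Ndz$ with $F\in S^+_{N+2}(\chi)$.

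The integrals $\int_eG(\bar z)(t-\bar z)^Nd\bar z$ form a period polynomial. If $\Pm_k$ were surjective, there would be an $F$ for which the closed form
\[
\omega=F(z)(t-z)^Ndz+G(\bar z)(t-\bar z)^Nd\bar z
\]
has integral zero over every edge. Then $\Omega_z(t)=\int_\xi^z\omega$ does not depend on the cusp $\xi$. So $u_1(z)=y^{-N/2}\Omega_z(z)$ is $\chi$-equivariant of weight $-N$, and it decays exponentially with its derivatives. Put $u_2=y^{1+N/2}G(\bar z)$. We have $X_-u_1=-(2i)^{N+1}u_2$ and $X_+u_2=0$. Since $-X_-$ is adjoint to $X_+$, we get $\|u_2\|=0$, a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thmA}. Theorem~\ref{thmC} follows from Theorem~\ref{thm-inv}, Proposition~\ref{prop-sharp} and Corollary~\ref{cor-comp}.

\section{Jacobi Maass forms}\label{s-J}

Let $m\in\ZZ_{\ge1}$, $n\in\ZZ/12\ZZ$, $k\in\RR$ and $\re s\ge0$. Put $s'=(s+1)/2$ and $k'=k-\frac12$. Let $\A^{J,0}_{k,m}(s,\ph_n\chi_k)$ be the space of Jacobi Maass cusp forms of weight $k$ and index $m$ defined in \cite[\S8]{BCP}. By \cite[Theorem B]{BCP}, which extends a result of Pitale \cite{Pit09}, the theta decomposition gives an isomorphism
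\[
\A^{J,0}_{k,m}(s,\ph_n\chi_k)\cong\A^0_{k'}(s',\rho_{n,m}v_{k'}),
\]
where $\rho_{n,m}$ is a unitary representation of $\SL_2(\ZZ)$ of dimension $2m$. The period map for Jacobi Maass cusp forms is the composition of this isomorphism with \eqref{bcp}.

\begin{cor}
If $|k-\frac12|-s-1\notin2\ZZ_{\ge0}$, then the period map
\[
\A^{J,0}_{k,m}(s,\ph_n\chi_k)\longrightarrow\FE^\omega_{\rho_{n,m}v_{k'},s',k'}
\]
is bijective. Otherwise it is zero, and its target is isomorphic to
\[
S^+_{1-s}(\rho_{n,m}v_{k'})\oplus S^-_{1-s}(\rho_{n,m}v_{k'}).
\]
\end{cor}

\begin{proof}
We have $\re s'\ge\frac12$. So Corollary~\ref{cor-comp} applies, and $(s',k')$ is exceptional exactly if $|k'|\in2s'+2\ZZ_{\ge0}$. Now use Theorems~\ref{thmA} and~\ref{thmB}(iii).
\end{proof}

In \cite[Theorem C]{BCP} the hypotheses are $0\le\re s<1$ and $s\not\equiv\pm k\bmod2$. The deduction given there requires $s'\not\equiv\pm k'/2\bmod1$, and the congruence should be read in that way. As printed it admits $(s,k)=(\frac12,2)$, where the period map is zero.

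\end{document}
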